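# Gauge protection at all times in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** An energy penalty of strength $V$ can enforce Gauss's law in a quantum simulator with coherent errors of strength $\lambda$. Van Damme, Lang, Hauke, and Halimeh found numerically that the gauge violation of the infinite spin-$S$ $\mathrm U(1)$ quantum link chain settles at a plateau $\propto\lambda^2/V^2$. Their analytic bound is of first order in $1/V$, expires at a finite time, and requires $V\sim S^2$. We prove that for the vacuum and for every thermal state the violation stays $O(\lambda^2/V^2)$ at all times and all system sizes. The required $V$ does not grow with $S$, and the leading constant is optimal. For other initial states the bound acquires a term proportional to their excess free energy. As a consequence, all but an exponentially small fraction of gauge-invariant product states have violation $O(\ln V/V^2)$ at any given time. The all-time bound extends to Yang–Mills theory in any dimension and at any coupling. For worst-case initial states we show that $V\propto S$ is necessary and sufficient for protection, and that the plateau can eventually end.

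## I. Introduction

Quantum simulators can now host lattice gauge theories on dozens of sites [1]. When both matter and gauge fields are kept as physical degrees of freedom, device imperfections break Gauss's law. A common remedy, in particular for quantum link models (QLMs) [2], is the penalty $VH_G=V\sum_jG_j^2$, where the $G_j$ generate the gauge symmetry [3]. In small systems it keeps the violation at the level $\lambda^2/V^2$ indefinitely [4].

Van Damme, Lang, Hauke, and Halimeh [5] observed the same plateau in the thermodynamic limit, for $S\le2$ and over the times accessible to matrix product states. Building on Refs. [6–8], they also gave volume-independent bounds. The violation is $O(\lambda/V)$ up to a time $\tau_{\rm ren}\propto\exp(V/V_0)/V_0$, and local observables follow an adjusted gauge theory with error $\sim t^2V_0^3/V$. Here $V_0\sim S^2$.

These bounds were later carried over to non-Abelian models [9]. Yin and Lucas proved prethermalization for general gapped systems [10], and Gallone removed a logarithmic loss from the exponent of Ref. [7] [11]. Floquet protocols give tunable algebraic lifetimes [12]. All of these guarantees end at a finite time. The only volume-independent bound that we know for later times is $O(V_0/V)$, which follows from energy conservation (see Remark 1.2(ii) of Ref. [11]).

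Two questions therefore remain. Does the plateau last indefinitely in an infinite system? How must $V$ really scale with $S$?

We show that both answers depend on the initial state. Close to thermal equilibrium the violation never rises above the order of the plateau, and $V$ can be chosen independently of $S$. The proof uses the conservation of entropy together with that of energy, in the spirit of relative-entropy methods [13]. Its main ingredient is a bound, uniform in $S$, on the free energy that a gauge defect can release. For arbitrary initial states the correct scaling is $V\propto S$, and the plateau can end.

Section II introduces the model. Section III presents the results on quench dynamics, Sec. IV summarizes the bounds and timescales, and Sec. V concludes. The derivations are in Appendix A (free-energy method), Appendix B (normal form), and Appendix C (lower bounds).

## II. Model

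We use the model of Ref. [5] on a ring with an even number $L\ge4$ of sites. Link $j$ joins sites $j$ and $j+1$. Define

$$n_j=\frac{1+\sigma^z_j}{2},\qquad E_j=(-1)^{j+1}s^z_{j,j+1},\qquad U_j=\frac{s^+_{j,j+1}}{\sqrt{S(S+1)}},$$

and let $\gamma=g^2a>0$. The ideal theory is

$$H_0=H_E+\sum_jw_j,\qquad H_E=\frac\gamma2\sum_jE_j^2,\qquad w_j=-\frac{J}{2a}\big(\sigma_j^-U_j\sigma_{j+1}^-+\text{H.c.}\big)+\frac\mu2\sigma_j^z. \tag{1}$$

Since $\|U_j\|\le2/\sqrt3$, we have $\|w_j\|\le w:=|J|/(\sqrt3a)+|\mu|/2$ for every $S$. The generators of Gauss's law are

$$G_j=E_{j-1}-E_j+(-1)^jn_j. \tag{2}$$

A *configuration* is a joint eigenstate of all $E_j$ and $n_j$. A state is *physical* if it is supported on the sector where every $G_j$ vanishes.

The error is $\lambda H_1=\lambda\sum_jh_j$, with $\lambda>0$ and

$$h_j=\alpha_j\big(\sigma_j^-\sigma_{j+1}^-+\text{H.c.}\big)+\alpha_j'\big(U_j+U_j^\dagger\big),\qquad \alpha_j,\alpha'_j\in[-1,1]. \tag{3}$$

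Reference [5] has $\alpha_j=\alpha_j'=1$. The operator $h_j$ has norm at most $3$ and shifts $(G_j,G_{j+1})$ by $\pm(1,-1)$. Let $P_j$ project onto $G_{j-1}=G_j=G_{j+1}=G_{j+2}=0$, and set

$$b=\max_j\|h_jP_j\|^2\le9,\qquad v=w+3\lambda .$$

## III. Quench dynamics

A physical state $\rho$ evolves under $H=H_0+\lambda H_1+VH_G$. We study the gauge violation

$$\varepsilon(t)=\frac1L\operatorname{Tr}\big[\rho(t)H_G\big],\qquad t\ge0. \tag{4}$$

Every upper bound below that is constant in time also holds for the running time average $\bar\varepsilon(t)$ used in Ref. [5]. No constant depends on $L$.

### A. Protection at all times

Let $T=1/\beta$. Let $Z_0$ be the partition function of $H_0$ in the physical sector, and $\rho_T$ the corresponding Gibbs state. With $\mathcal S$ the von Neumann entropy, the excess free-energy density of $\rho$ is

$$f_T(\rho)=\frac1L\Big[\operatorname{Tr}\rho H_0-T\mathcal S(\rho)+T\ln Z_0\Big]\ge0. \tag{5}$$

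At $T=0$ this is the energy density above the physical ground state.

**Theorem 1.** *For $T\ge0$, put $M=2w+\gamma+2T$ and*

$$V_*=8M\min\{M/\gamma,\;S+1\},\qquad \tilde V=V-12\lambda-V_*-2T\ln(V/\lambda).$$

*If $V>\lambda$ and $\tilde V>0$, then for every physical $\rho$ and all $t$ and $L$,*

$$\varepsilon(t)\le\varepsilon_T+\frac{2f_T(\rho)}{\tilde V},\qquad \varepsilon_T:=\frac{2\lambda^2}{\tilde V^2}\Big(b+\frac TV\Big). \tag{6}$$

For the vacuum and for Gibbs states $f_T=0$, so

$$\sup_{t,\,L}\varepsilon(t)\le\big(2b+o(1)\big)\frac{\lambda^2}{V^2}\qquad(V\to\infty). \tag{7}$$

Because $V_*\le8M^2/\gamma$, this is uniform in $S$. A gauge-invariant unitary that injects an energy $\Delta E$ into such a state gives $f_T=\Delta E/L$. States with finitely many wave packets or flux strings therefore obey the same bound as $L\to\infty$.

Energy conservation alone gives only $1/V$, because the gauge theory could pay for defects out of its own energy. A thermal state cannot do so without losing entropy. What remains to be excluded is that the defects themselves release free energy, as they do when they screen an electric field. Appendix A shows that this gain is at most $V_*$ per defect.

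### B. Pure initial states

Theorem 1 also controls pure states with extensive energy.

**Corollary 1.** *(a) Let $T>0$, assume the hypotheses of Theorem 1, and let $\rho_T=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ be any decomposition into pure states. For every $t$ and $\eta>0$, the initial states $\psi_i$ with $\varepsilon(t)>\varepsilon_T+\eta$ have total probability at most $\exp(-\eta\tilde VL/2T)$.*

*(b) Fix all parameters except $V$ and $L$, and let $\Lambda=\ln(V/\lambda)$. There is an energy $\zeta>0$, depending only on $S$ and the couplings of $H_0$, such that the following holds for all sufficiently large $V$ and all $t$ and $L$. All but a fraction $\exp(-\zeta^2\Lambda^2L/V^2)$ of the physical configurations, taken as initial states, satisfy*

$$\varepsilon(t)\le\frac{80\lambda^2+65\zeta^2\Lambda}{V^2}. \tag{8}$$

The exceptional set may depend on $t$. Both statements also hold for $\bar\varepsilon(t)$, including $t=\infty$. Part (b) concerns product states, and it assumes nothing about thermalization.

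### C. Non-Abelian theories in any dimension

Let $\mathsf G$ be a compact connected Lie group. On any finite graph with $L$ vertices, take the Kogut–Susskind Hamiltonian [14]

$$H_0=-\frac\gamma2\sum_{\text{links}}\Delta_{\mathsf G}+\Phi ,$$

where $\Phi$ is any continuous, real, gauge-invariant function of the link variables. An example is the plaquette term at any coupling.

Let $H_G=\sum_xC_x$, where $C_x$ is the quadratic Casimir of the gauge transformations at vertex $x$. We normalize it so that $C_r\ge1$ in every nontrivial irreducible representation $r$. With $d_r$ the dimension of $r$, put $k(s)=\sum_rd_r^2e^{-sC_r}$.

For a nonempty vertex set $A$, let $P_A$ project onto $C_x=0$ for all $x\in A$. We allow any Hermitian error $\lambda H_1=\sum_Ah_A$ with

$$P_Ah_AP_A=0,\qquad \max_x\sum_{A\ni x}\|h_A\|\le\lambda .$$

**Theorem 2.** *Let $V>\lambda$ and $\tilde V=V-\lambda-T-2T\ln(V/\lambda)>0$. For every physical $\rho$ of finite energy and all $t$,*

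$$\varepsilon(t)\le\frac{2\lambda^2}{\tilde V^2}\Big(2+k(1)\frac TV\Big)+\frac{2f_T(\rho)}{\tilde V}. \tag{9}$$

The required $V$ depends on neither the graph nor the couplings, and the electric field is not truncated.

### D. Arbitrary initial states

We return to the QLM. States far from equilibrium, such as the fully polarized state $E_j=S$, $n_j=0$ of Ref. [5], have large $f_T$. The next result covers them.

**Theorem 3.** *There are absolute constants $C_0$ and $C$ with the following property. Let $\Omega=\gamma S+C_0v$, $V\ge2\Omega$, and $n_*=\lfloor V/2\Omega\rfloor$. For every physical initial state and all $t$ and $L$:*

*(a) The violation obeys*

$$\sqrt{\varepsilon(t)}\le C\lambda\Big[\frac1V+t\Big(\frac v\Omega\Big)^{n_*/3}\Big]. \tag{10}$$

*(b) For a local observable $O$, with $C_O$ depending only on its norm and the size of its support,*

$$\big|\langle O(t)\rangle_H-\langle O(t)\rangle_{H_0}\big|\le C_O\,\frac\lambda V(1+vt)^2. \tag{11}$$

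Thus $\varepsilon=O(\lambda^2/V^2)$ at least up to

$$\tau=\frac1V\exp\Big[\frac{V}{12\Omega}\ln\frac\Omega v\Big]. \tag{12}$$

At fixed $S$, an exponentially long plateau is a short step from the normal forms of Refs. [7,11]. The new content of Theorem 3 is the dependence on $S$. The exponent scales as $(V/S)\ln S$ instead of $V/S^2$. The right-hand side of Eq. (11) is independent of $S$, whereas $t^2V_0^3/V$ grows as $S^6$.

### E. Optimality

**Theorem 4.** *(a) For every physical state and $V\ge\Omega$,*

$$\varepsilon\Big(\frac{\pi}{2V}\Big)=\frac{2\lambda^2}{V^2}\Big[\frac1L\sum_j\operatorname{Tr}\rho h_j^2+O(\Omega/V)\Big]. \tag{13}$$

*(b) Let $\alpha_j'=1$, $S\ge2$, and $0\le V\le\gamma S/4$. Some physical configuration has $\varepsilon(t)\ge\lambda^2t^2/16$ for all $t\le c/(v+\gamma)$, where $c>0$ is an absolute constant.*

*(c) Let $S=1$, $J=0$, $\mu\ge0$, $\alpha_j=0$, and $\ell\ge2$. Let $\alpha'_j=0$ on every $(\ell+1)$th link and $\alpha'_j=1$ on all others. Start from $E_j=1$, $n_j=0$. For each sufficiently small $\lambda>0$, depending on $\ell$, there is a $V$ with $|V-\gamma\ell/4|\le\gamma/8$ such that*

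$$\bar\varepsilon(\infty)\ge\frac{\gamma}{20V} \tag{14}$$

*for every $L$ divisible by $2(\ell+1)$.*

Part (a) shows that the constant in Eq. (7) cannot be lowered. For $S=1/2$, $\alpha_j=0$, and $\alpha_j'=1$, we have $h_j^2=b=4/3$. Every Gibbs state then has

$$\sup_t\varepsilon(t)=\Big(\frac83+o(1)\Big)\frac{\lambda^2}{V^2},$$

uniformly in $L$. To leading order, the violation never exceeds its first peak.

Part (b) shows that a penalty below $\gamma S/4$ gives no suppression in $V$ for the worst state, so the linear scaling in Theorem 3 is optimal. In part (c) the initial state has $f_0=\gamma/2$. Hence the term $f_T/\tilde V$ in Eq. (6) is needed, and it is sharp up to a constant factor.

## IV. Summary of bounds and timescales

| Initial state | Violation | Valid until | Required $V$ |
|---|---|---|---|
| Any, Ref. [5] | $O(\lambda/V)$ | $\exp(V/V_0)/V_0$, with $V_0\sim S^2$ | $\sim S^2$ |
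| Vacuum or thermal, Theorem 1 | $(2b+o(1))\lambda^2/V^2$ | all times | independent of $S$ |
| Typical product state, Corollary 1 | $O(\ln V/V^2)$ | any given time | depends on $S$ |
| Vacuum or thermal, Yang–Mills, Theorem 2 | $(4+o(1))\lambda^2/V^2$ | all times | independent of the couplings |
| Any, Theorem 3 | $O(\lambda^2/V^2)$ | $\tau$ of Eq. (12) | $\sim S$, optimal |

The ideal dynamics of local observables is reproduced for times $t\ll\sqrt{V/(\lambda v^2)}$, once $V\ge2\Omega$.

## V. Conclusion

For states near equilibrium, a penalty that is independent of volume and link spin keeps the gauge violation at order $\lambda^2/V^2$ forever. Far from equilibrium, the excess free energy bounds the late-time violation, and a penalty linear in $S$ secures an exponentially long plateau.

The all-time statements concern the density of violations. They do not say that other observables follow the ideal dynamics forever. We have not treated single-body protection, and we have not shown that the logarithm in Eq. (8) is necessary. Extending Theorem 2 to fermionic matter with a sign problem would require an analogue of Lemma 2 below.

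## Appendix A: Free-energy method

### 1. Bound on the error term

Let $h$ be Hermitian, and let $P,R$ be projectors with $PR=0$ and $hP=RhP$. Then

$$h=RhP+PhR+(1-P)h(1-P).$$

The Cauchy–Schwarz inequality gives, for every $x>0$,

$$h\ge-xR-\frac{\|hP\|^2}{x}-\|h\|(1-P). \tag{A1}$$

**Lemma 1.** *For every $y>0$, $\ \lambda H_1\ge-(y+12\lambda)H_G-Lb\lambda^2/2y$.*

*Proof.* Let $R_j$ project onto $(G_{j-1},G_j,G_{j+1},G_{j+2})=\pm(0,1,-1,0)$. Apply Eq. (A1) to $\lambda h_j$, $P_j$, and $R_j$, with $x=2y$. In any gauge sector, the pairs $\{j,j+1\}$ with $R_j=1$ are disjoint, and each contributes $2$ to $H_G$. So $\sum_jR_j\le H_G/2$. Also $\sum_j(1-P_j)\le4H_G$. Summing over $j$ proves the claim. ∎

### 2. Free energy of gauge defects

**Lemma 2.** *For $T>0$ and $u\ge0$,*

$$Z(u):=\operatorname{Tr}e^{-\beta(H_0+uH_G)}\le Z_0\big(1+e^{-\beta(u-V_*)}\big)^L. \tag{A2}$$

*Proof.* For a set $\mathcal X$ of sites, let $\mathcal H_{\mathcal X}$ be spanned by the configurations with $G_j=0$ for all $j\notin\mathcal X$. A sector whose defects occupy exactly $\mathcal X$ has $H_G\ge|\mathcal X|$. It therefore suffices to prove

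$$\operatorname{Tr}_{\mathcal H_{\mathcal X}}e^{-\beta H_0}\le e^{\beta V_*|\mathcal X|}Z_0 \tag{A3}$$

for nonempty $\mathcal X$. We do so by mapping each configuration to a physical one without raising its electric energy.

*Step 1: repair.* The sites of $\mathcal X$ cut the ring into $|\mathcal X|$ arcs. Consider an arc with links $p,\dots,q$. Inside it, Gauss's law says that $E_j-E_{j-1}\in\{0,(-1)^j\}$, and these increments determine $n_j$. Call such sequences admissible. They are closed under pointwise maxima and minima.

Let $e_0\in\{0,\tfrac12\}$ equal $S$ modulo $1$. Let $\mathrm{ev}$ and $\mathrm{od}$ count the even and odd integers in an interval. Define

$$\phi_j^+=e_0+\min\{\mathrm{ev}(p,j],\,\mathrm{od}(j,q]\},\qquad \phi_j^-=e_0-\min\{\mathrm{od}(p,j],\,\mathrm{ev}(j,q]\}.$$

Both sequences are admissible and equal $e_0$ at $p$ and at $q$. Set

$$E_j'=\max\{\phi_j^-,\min\{E_j,\phi_j^+\}\},\qquad \delta_j=E_j-E_j'.$$

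The sequence $E'$ is admissible on each arc and equals $e_0$ on both sides of every site of $\mathcal X$. Each $E'_j$ lies between $e_0$ and $E_j$. Hence $E'$ defines a physical configuration.

Call link $j$ *damaged* if $\delta_j\ne0$. By admissibility, $E_j-\mathrm{ev}(p,j]$ and $E_j+\mathrm{ev}(j,q]$ are nonincreasing in $j$, while $E_j-\mathrm{od}(j,q]$ and $E_j+\mathrm{od}(p,j]$ are nondecreasing. The damaged links of an arc therefore form an initial segment and a final segment, either of which may be empty. If the whole arc is damaged, we count it as the initial segment.

Let $d_j=\min\{j-p,q-j\}$. Then $|\phi^\pm_j-e_0|\ge\lfloor d_j/2\rfloor$, so on a damaged link

$$E_j^2-E_j'^2\ge|\delta_j|-1+2\lfloor d_j/2\rfloor\ge0 .$$

Each value of $\lfloor d_j/2\rfloor$ occurs at most four times on an arc, and $2\sum_{i=0}^{\ell-1}\lfloor i/4\rfloor\ge\ell(\ell-7)/4$. Consider a segment of length $\ell\ge1$, and let $\delta$ be the value of $\delta_j$ on its outer end. Repairing it lowers $H_E$ by at least

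$$\frac\gamma2\Big[|\delta|-1+\frac{\ell(\ell-7)}4\Big]. \tag{A4}$$

*Step 2: classes.* Group the configurations of $\mathcal H_{\mathcal X}$ into classes $\mathcal C$ with the same sequence $(\delta_j)$ and the same occupations on $\mathcal X$. On a class, the repair is injective, so it defines an isometry $\mathcal R$ into the physical sector. The fields on damaged links are fixed by the class, so the repair lowers $H_E$ by a constant $\Delta_{\mathcal C}$.

If the two segments of an arc have lengths $\ell_1$ and $\ell_2$, mark its first $\ell_1+1$ and last $\ell_2+1$ links. Let $\mathcal N_{\mathcal C}$ be the set of all marked links.

For $j\notin\mathcal N_{\mathcal C}$, the links $j-1,j,j+1$ lie in one arc and are undamaged. The operator $w_j$ changes the field only on link $j$. It cannot make that link damaged, because an isolated damaged link inside an arc is impossible by Step 1. Thus $w_j$ preserves the span of $\mathcal C$. The repair does not alter link $j$ or sites $j,j+1$, so $\mathcal Rw_j=w_j\mathcal R$ on this span.

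*Step 3: comparison.* Let $\Pi_j$ project onto all classes with $j\notin\mathcal N_{\mathcal C}$. By Step 2, $w_j$ commutes with $\Pi_j$, and therefore $w_j\ge w_j\Pi_j-w(1-\Pi_j)$. On $\mathcal H_{\mathcal X}$ this gives

$$H_0\ge\bigoplus_{\mathcal C}\Big(H_E+\sum_{j\notin\mathcal N_{\mathcal C}}w_j-w|\mathcal N_{\mathcal C}|\Big)\ge\bigoplus_{\mathcal C}\Big(\mathcal R^\dagger H_0\mathcal R+\Delta_{\mathcal C}-2w|\mathcal N_{\mathcal C}|\Big).$$

Each $\mathcal R^\dagger H_0\mathcal R$ is a compression of the physical Hamiltonian. By the min–max principle its partition function is at most $Z_0$. Hence

$$\operatorname{Tr}_{\mathcal H_{\mathcal X}}e^{-\beta H_0}\le Z_0\sum_{\mathcal C}e^{-\beta\Delta_{\mathcal C}+2\beta w|\mathcal N_{\mathcal C}|}. \tag{A5}$$

*Step 4: counting.* A class is determined by the occupations on $\mathcal X$ and by the data of $2|\mathcal X|$ segments. A nonempty segment is determined by its length $\ell$, the nonzero integer $\delta$, and $\ell-1$ binary increments. The sum in Eq. (A5) is thus at most $(2\Sigma^2)^{|\mathcal X|}$, where $\Sigma$ is any bound on the sum over one segment. By Eq. (A4) we may take

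$$\Sigma=e^{2\beta w}\Big[1+\sum_{\ell\ge1}\sum_{\delta\ne0}2^{\ell-1}e^{2\beta w\ell-\frac{\beta\gamma}{2}\left[|\delta|-1+\ell(\ell-7)/4\right]}\Big].$$

The sum over $\delta$ is at most $2(1+2T/\gamma)$. Write $2^\ell=2^{-\ell}4^\ell$ and use $M\ell-\gamma\ell^2/8\le2M^2/\gamma$. This gives

$$\Sigma\le2(1+2T/\gamma)\,e^{2\beta w+2\beta M^2/\gamma},$$

and so

$$T\ln(2\Sigma^2)\le T\ln8+\frac{4T^2}{\gamma}+4w+\frac{4M^2}{\gamma}\le\frac{7M^2}\gamma .$$

Alternatively, a damaged link has $\lfloor d_j/2\rfloor\le S-\frac12$, so $\ell\le4S+2$. The integer $\delta$ takes $2S$ values. Dropping the nonnegative electric gain, we may take $\Sigma=(2S+1)2^{4S+2}e^{2\beta w(4S+3)}$. Then

$$T\ln(2\Sigma^2)\le(S+1)(16w+10T)\le8(S+1)M .$$

The two estimates together prove Eq. (A3). ∎

### 3. Proof of Theorem 1

Let $T>0$ and $u=V_*+2T\ln(V/\lambda)$. Lemma 1 with $y=\tilde V/2$ gives

$$H\ge H_0+uH_G+\frac{\tilde V}2H_G-\frac{Lb\lambda^2}{\tilde V}. \tag{A6}$$

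Since $\rho$ is physical, $H_1$ and $H_G$ have zero expectation in it. Energy conservation then gives $\operatorname{Tr}\rho(t)H=\operatorname{Tr}\rho H_0$.

Entropy is conserved as well. The Gibbs variational principle and Lemma 2 yield

$$\operatorname{Tr}\rho(t)(H_0+uH_G)\ge T\mathcal S(\rho)-T\ln Z(u)\ge T\mathcal S(\rho)-T\ln Z_0-LT\frac{\lambda^2}{V^2}.$$

Taking the expectation of Eq. (A6) in $\rho(t)$, we find

$$\frac{\tilde V}2\,\varepsilon(t)\le f_T(\rho)+\frac{b\lambda^2}{\tilde V}+\frac{T\lambda^2}{V^2}.$$

This implies Eq. (6), because $\tilde V\le V$. The case $T=0$ follows by continuity. ∎

### 4. Proof of Corollary 1

(a) Let the exceptional states have total probability $p>0$, and let $\rho'$ be their normalized mixture. Then $\rho'\le\rho_T/p$. Operator monotonicity of the logarithm gives

$$Lf_T(\rho')=T\operatorname{Tr}\rho'(\ln\rho'-\ln\rho_T)\le T\ln(1/p).$$

The violation is linear in the initial state, so Theorem 1 yields $\eta\le2T\ln(1/p)/(L\tilde V)$.

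(b) Let $\operatorname{tr}$ be the normalized trace on the physical sector, and put $F(x)=\ln\operatorname{tr}e^{x(H_0-\operatorname{tr}H_0)}$. We first show that there are $x_0,\zeta>0$, independent of $L$, with

$$F(x)\le\zeta^2x^2L\qquad\text{for }|x|\le x_0. \tag{A7}$$

Split $H_0$ into its diagonal part, the hopping on even links, and the hopping on odd links. The map $X\mapsto\ln\operatorname{tr}e^X$ is convex. It therefore suffices to prove Eq. (A7) for each part, with $x$ replaced by $3x$.

For the even hopping, fix the fields on the odd links. The physical space then factorizes over the even links into spaces of dimension at most two. On each factor the hopping is traceless and has norm at most $w$. So $F(x)\le\frac L2\ln\cosh(xw)\le Lx^2w^2/4$. The odd hopping is treated in the same way.

For the diagonal part, the unnormalized trace is $\operatorname{Tr}\mathcal T(x)^{L/2}$, with a transfer matrix $\mathcal T$ of dimension $2S+1$. Over two sites the field can stay fixed or move by one unit in either direction within its range. Hence $\mathcal T(0)$ is primitive, and its leading eigenvalue stays simple and strictly dominant in a complex disc around $x=0$. For all large $L$, the function $F/L$ is then analytic and uniformly bounded on that disc. Cauchy's estimate bounds $F''/L$, and the finitely many smaller $L$ only change the constant. Since $F(0)=F'(0)=0$, Eq. (A7) follows.

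Now let $\rho'$ be the uniform mixture of a fraction $p$ of the physical configurations. By Eq. (5),

$$Lf_T(\rho')=\operatorname{Tr}\rho'H_0-\operatorname{tr}H_0+T\ln(1/p)+TF(-\beta).$$

The Gibbs variational principle for $-H_0$ gives

$$\operatorname{Tr}\rho'H_0-\operatorname{tr}H_0\le TF(\beta)+T\ln(1/p).$$

For $\beta\le x_0$ we thus have $f_T(\rho')\le2\zeta^2/T+2T\ln(1/p)/L$.

Choose $T=V/8\Lambda$. For large $V$ we have $\beta\le x_0$ and $T\le V$. We also have $\tilde V\ge V/2$, because $V_*\le8(S+1)M=o(V)$. Theorem 1 then gives

$$\varepsilon(t)\le\frac{80\lambda^2+64\zeta^2\Lambda}{V^2}+\frac{\ln(1/p)}{\Lambda L}.$$

Applying this to the configurations that violate Eq. (8) yields $\ln(1/p)\ge\zeta^2\Lambda^2L/V^2$. ∎

### 5. Proof of Theorem 2

Apply Eq. (A1) to $h_A$ with $P=P_A$, $R=1-P_A$, and with the free parameter equal to $y\|h_A\|/\lambda$. Since $1-P_A\le\sum_{x\in A}C_x$, summing over $A$ gives

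$$\lambda H_1\ge-(y+\lambda)H_G-\frac{L\lambda^2}{y}.$$

To replace Lemma 2 we use the standard representation of static charges by temporal gauge transformations [15]. Let $\mathcal U(\theta)$ implement the gauge transformation $\theta=(\theta_x)$, and let $z(\theta)=\operatorname{Tr}[e^{-\beta H_0}\mathcal U(\theta)]$.

By the Feynman–Kac formula, $e^{-\beta H_0}$ has a nonnegative continuous kernel in the link variables. The operator $\mathcal U(\theta)$ acts by a measure-preserving change of these variables. Hence $z(\theta)\ge0$. With normalized Haar measure, $Z_0=\int z(\theta)\,d\theta$.

The heat kernel $k_s(\theta)=\sum_rd_re^{-sC_r}\overline{\chi_r(\theta)}$ obeys $|k_s(\theta)|\le k(s)$. Therefore

$$Z(u)=\int z(\theta)\prod_xk_{\beta u}(\theta_x)\,d\theta\le k(\beta u)^LZ_0 .$$

For $u=T+2T\ln(V/\lambda)$ we have $k(\beta u)\le1+k(1)\lambda^2/V^2$. The argument of Appendix A.3 with $y=\tilde V/2$ now gives Eq. (9). ∎

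## Appendix B: Normal form

We adapt the iteration of Ref. [7], using the support convention of Ref. [16] and a cutoff of Nekhoroshev type [17]. We put the electric energy into the unperturbed Hamiltonian $K=VH_G+H_E$. Only the *change* of $H_E$ under a local move then matters, an observation also used for simulation algorithms in Ref. [18].

### 1. Terms and norms

Cell $j$ consists of site $j$ and link $j$. A *term of order $r$* is an operator $X$ together with an interval $I$ of at most $3r$ cells, such that:

1. $X$ acts only on $I$, and it commutes with $G_j$ unless both $j-1$ and $j$ lie in $I$.
2. $X$ only connects configurations whose $H_E$ differ by at most $r\gamma S$ and whose $G_j$ differ by at most $r$, for every $j$.

Both $w_j$ and $h_j$ are terms of order $1$, with $I=\{j-1,j,j+1\}$. Conjugation by $e^{itK}$ or $e^{i\theta H_G}$ preserves $I$ and $r$. The commutator of two overlapping terms is a term on $I\cup I'$ of order $r+r'$. Bernstein's inequality for the trigonometric polynomial $e^{i\theta G_j}Xe^{-i\theta G_j}$ gives

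$$\|[X,G_j]\|\le r\|X\|. \tag{B1}$$

For a sum of terms, let $\|X\|_\kappa=\max_j\sum_{a:\,j\in I_a}e^{\kappa r_a}\|X_a\|$. Counting overlaps and using $re^{-\delta r}\le1/(e\delta)$, we obtain, for $\kappa'<\kappa_1,\kappa_2$,

$$\|[A,X]\|_{\kappa'}\le\frac6e\Big(\frac1{\kappa_1-\kappa'}+\frac1{\kappa_2-\kappa'}\Big)\|A\|_{\kappa_1}\|X\|_{\kappa_2}.$$

Applying this $k$ times, with a loss of $\delta/k$ each time, gives

$$\frac1{k!}\|\mathrm{ad}_A^kX\|_{\kappa-\delta}\le\xi^k\|X\|_\kappa,\qquad \xi=\frac{12\|A\|_\kappa}{\delta}. \tag{B2}$$

### 2. One step

Let $B$ be a sum of Hermitian terms. From each term of order at most $n_*$, subtract its average under conjugation by $e^{i\theta H_G}$. Call the sum of the resulting terms $B^{\rm o}$. Then $\|B^{\rm o}\|_\kappa\le2\|B\|_\kappa$ and $\|B-B^{\rm o}\|_\kappa\le\|B\|_\kappa$. Moreover, $B^{\rm o}$ only connects eigenvalues of $K$ that differ by at least $V-n_*\gamma S\ge V/2$.

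Let $\chi(x)=1/x$ for $|x|\ge1$ and $\chi(x)=x$ otherwise. Since $\chi,\chi'\in L^2$, we can write $\chi(x)=\int\hat\chi(t)e^{itx}dt$ with $\hat\chi\in L^1$. The operator

$$A=\frac2V\int\hat\chi(t)\,e^{2itK/V}B^{\rm o}e^{-2itK/V}dt$$

is a sum of anti-Hermitian terms. It satisfies $[A,K]=-B^{\rm o}$ and $\|A\|_\kappa\le c_1\|B\|_\kappa/V$, with $c_1=4\|\hat\chi\|_1$.

For any sum of terms $Q$,

$$e^A(K+Q+B)e^{-A}=K+Q+(B-B^{\rm o})+B',$$

where

$$B'=\sum_{k\ge1}\Big[\frac{\mathrm{ad}_A^k(Q+B)}{k!}-\frac{\mathrm{ad}_A^kB^{\rm o}}{(k+1)!}\Big].$$

If $\xi\le1/2$, Eq. (B2) gives

$$\|B'\|_{\kappa-\delta}\le2\xi\big(\|Q\|_\kappa+2\|B\|_\kappa\big). \tag{B3}$$

### 3. Proof of Theorem 3(a)

Set $e^\kappa=\sqrt{\Omega/v}$, $\kappa_m=\kappa-m/n_*$, and $q=(v/\Omega)^{1/3}$. Since $v/\Omega\le1/C_0$, we can choose $C_0$ so that

$$\kappa\ge2,\qquad q\le\tfrac12,\qquad \max\{144c_1,2e\}\sqrt{v/\Omega}\le q .$$

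Let $W=\sum_jw_j$, so that $\|W\|_\kappa\le3we^\kappa$. Start from $D_0=0$ and $B_0=\lambda H_1$. Apply the step above with $Q=W+D_m$, $B=B_m$, and $\delta=1/n_*$, and call its generator $A_m$. Put $D_{m+1}=D_m+B_m-B_m^{\rm o}$ and $B_{m+1}=B'$. We claim that for $m\le n_*$,

$$\|B_m\|_{\kappa_m}\le9\lambda e^\kappa q^m,\qquad \|D_m\|_{\kappa_m}\le18\lambda e^\kappa. \tag{B4}$$

The first bound holds for $m=0$, and the second follows by summing the first over earlier steps. Assume both at step $m$. Then

$$\xi\le\frac{6c_1\|B_m\|_{\kappa_m}}{\Omega}\le18c_1\sqrt{v/\Omega}\le\tfrac12,\qquad \|Q\|_{\kappa_m}+2\|B_m\|_{\kappa_m}\le12ve^\kappa .$$

Equation (B3) gives $\|B_{m+1}\|_{\kappa_{m+1}}\le144c_1\sqrt{v/\Omega}\,\|B_m\|_{\kappa_m}$, which closes the induction.

Let $Y=e^{A_{n_*-1}}\cdots e^{A_0}$. All of $YHY^\dagger$ commutes with $H_G$, except for a remainder $\Theta$. This remainder consists of $B_{n_*}$ and the terms of $D_{n_*}$ of order greater than $n_*$. The function $re^{-(\kappa-1)r}$ decreases for $r\ge1$. Equations (B1) and (B4) therefore give

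$$\|[\Theta,G_j]\|\le9e\lambda q^{n_*}+18e\lambda(n_*+1)e^{-(\kappa-1)n_*}\le27e\lambda q^{n_*}=:\nu ,$$

$$\|Y^\dagger G_jY-G_j\|\le\sum_m\|[A_m,G_j]\|\le\frac{18ec_1\lambda}{V}=:\eta .$$

For a unit vector $\varphi$, define $N(\varphi)^2=L^{-1}\sum_j\|G_j\varphi\|^2$. The triangle inequality gives $|N(Y\varphi)-N(\varphi)|\le\eta$.

The vector $Y\psi(t)$ evolves under $YHY^\dagger$. Writing $[\Theta,G_j^2]=G_j[\Theta,G_j]+[\Theta,G_j]G_j$ and applying Cauchy–Schwarz, we find $|dN^2/dt|\le2\nu N$ along this evolution. Since $N(\psi(0))=0$,

$$\sqrt{\varepsilon(t)}=N(\psi(t))\le2\eta+\nu t .$$

Mixed states follow by averaging. ∎

### 4. Proof of Theorem 3(b)

Perform a single step with $Q=W$, $B=\lambda H_1$, $\kappa=2$, and $\delta=1$. For $C_0$ large, $\xi\le1/2$. We obtain

$$e^AHe^{-A}=H'+B',\qquad \|A\|_1\le\frac{C\lambda}{V},\qquad \|B'\|_1\le\frac{C\lambda v}{V}.$$

Here $H'-K$ consists of terms of order $1$ and strength at most $v$. The operator $H'$ commutes with $H_G$, and it equals $H_0$ on the physical sector.

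In the interaction picture of $K$, these terms keep their supports and norms, while the support of $O$ grows by at most one cell on each side. Let $O'(t)=e^{iH't}Oe^{-iH't}$. The Lieb–Robinson bound for time-dependent finite-range interactions [19] gives

$$\|[X,O'(t)]\|\le C_O|I|\,\|X\|\min\{1,e^{Cvt-d}\}$$

for a term $X$ at distance $d$ from $O$. For a sum of terms it follows that $\|[X,O'(t)]\|\le C_O\|X\|_1(1+vt)$.

Now write

$$e^{iHt}Oe^{-iHt}=e^{-A}e^{i(H'+B')t}\,e^AOe^{-A}\,e^{-i(H'+B')t}e^A .$$

Removing the inner conjugation by $e^A$ costs at most $\|[A,O]\|$. Removing $B'$ then costs at most $\int_0^t\|[B',O'(s)]\|ds$. Removing the outer conjugation costs at most $\|[A,O'(t)]\|$. Each of the three is at most $C_O\lambda(1+vt)^2/V$. In a physical state, $O'(t)$ has the same expectation value as in the ideal theory. ∎

## Appendix C: Lower bounds

Let $\Gamma_j=[h_{j-1}+h_j,G_j]$. In the Heisenberg picture, $\dot G_j(t)=i\lambda\Gamma_j(t)$. The operator $e^{iKs}\Gamma_je^{-iKs}$ has norm at most $6$ and acts on four cells. By Duhamel's formula it differs from $\Gamma_j(s)$ by $O(vs)$. For a physical unit vector $\psi$, therefore,

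$$G_j(t)\psi=i\lambda\int_0^te^{iKs}\Gamma_je^{-iKs}\psi\,ds+O(\lambda vt^2), \tag{C1}$$

with an absolute constant. Also $\varepsilon(t)=L^{-1}\sum_j\|G_j(t)\psi\|^2$.

**Proof of Theorem 4(a).** The operator $\Gamma_j$ maps physical states to states with $H_G=2$. The integrand in Eq. (C1) is thus $e^{2iVs}\Gamma_j\psi+O(\gamma Ss)$. At $t=\pi/2V$ this gives

$$\|G_j(t)\psi\|=\frac\lambda V\|\Gamma_j\psi\|+O(\lambda\Omega/V^2).$$

The vectors $h_{j-1}\psi$ and $h_j\psi$ are orthogonal and have $G_j^2=1$. Hence $\|\Gamma_j\psi\|^2=\langle\psi|h_{j-1}^2+h_j^2|\psi\rangle$. Squaring and summing over $j$ gives Eq. (13). Mixed states follow by averaging. ∎

**Proof of Theorem 4(b).** Choose the allowed field value $m\in[2V/\gamma,\,2V/\gamma+1)$, which satisfies $m<S/2+1\le S$. Start from $E_j=m$ and $n_j=0$ for all $j$.

Lowering one link to $m-1$ changes $K$ by $\Delta=2V-\gamma(m-\frac12)$, and $|\Delta|\le\gamma/2$. The squared matrix element of this move is

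$$1-\frac{m(m-1)}{S(S+1)}\ge\frac12 .$$

For $\gamma t\le2$ we have $|\int_0^te^{i\Delta s}ds|\ge t/2$. Projecting Eq. (C1) onto the configuration with link $j$ lowered gives

$$\|G_j(t)\psi\|\ge\frac{\lambda t}{\sqrt8}-C\lambda vt^2\ge\frac{\lambda t}4$$

for $t\le c/(v+\gamma)$. ∎

**Proof of Theorem 4(c).** The matter and the links with $\alpha'_j=0$ are frozen. The chain splits into independent blocks with Hamiltonian

$$\frac\gamma2\sum_{j=1}^\ell E_j^2+V\sum_{j=1}^{\ell+1}(E_j-E_{j-1})^2+\lambda\sum_{j=1}^\ell(U_j+U_j^\dagger),\qquad E_0=E_{\ell+1}=1 .$$

At $\lambda=0$, the uniform configurations $|\mathbf 1\rangle$ and $|\mathbf 0\rangle$ have energies $\gamma\ell/2$ and $2V$. Every other configuration has energy at least $2V+\gamma/2$. Throughout the window $|V-\gamma\ell/4|\le\gamma/8$, it therefore lies at least $\gamma/4$ above both.

As $\lambda\to0$, the ground state $\Psi$ approaches the span of $|\mathbf 0\rangle$ and $|\mathbf 1\rangle$, uniformly in the window. It approaches $|\mathbf 0\rangle$ at the lower end of the window and $|\mathbf 1\rangle$ at the upper end.

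After conjugation by $(-1)^{\sum_jE_j}$, the block Hamiltonian is irreducible with nonpositive off-diagonal entries. By the Perron–Frobenius theorem, $\Psi$ is nondegenerate for $\lambda>0$, and hence continuous in $V$. So there is a $V$ in the window at which $|\langle\mathbf 0|\Psi\rangle|=|\langle\mathbf 1|\Psi\rangle|$. This common value tends to $1/\sqrt2$ as $\lambda\to0$.

Starting from $|\mathbf 1\rangle$, the infinite-time average of the probability of $|\mathbf 0\rangle$ is at least $|\langle\mathbf 0|\Psi\rangle\langle\Psi|\mathbf 1\rangle|^2$. For small $\lambda$ this exceeds $1/5$. The configuration $|\mathbf 0\rangle$ has $H_G=2$, and $V\ge\gamma(\ell+1)/8$. Therefore

$$\bar\varepsilon(\infty)\ge\frac{2}{5(\ell+1)}\ge\frac{\gamma}{20V}.\qquad ∎$$
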